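# A short proof of fast convergence in the double oral auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Khanna, Li and Vohra proved that their double oral auction, with $n$ agents and price increment $\varepsilon$, reaches an $\varepsilon$-stable state within $n^3/\varepsilon$ steps, whatever legal moves the agents make and in whatever order. We give a short proof based on one observation: while the number of matched pairs stays the same, every agent's price is monotone. The proof also improves the bound to $O(n^2/\varepsilon)$, which is the optimal order.

## 1. Previous results and what is new

Assadi, Khanna, Li and Vohra [1] introduced the mechanism studied here to explain why Smith's double oral auction experiments [2] reach Walrasian prices. Their main theorem (Theorem 4.4 in the arXiv version, whose numbering we use) is the bound $n^3/\varepsilon$. I know of no other proof and no better bound for this mechanism. The more recent convergence results [3, 4, 5] concern different dynamics.

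After a basic invariant, the proof in [1] has four parts:

1. A second invariant, proved by case analysis, says that a bid exceeds an offer only if both agents are matched.
2. This is used to show that a potential function does not increase.
3. Among the moves that leave the potential unchanged, a buyer's move and a seller's move cannot be consecutive.
4. A further argument bounds the length of a run of such moves by one side.

**What is new.** We keep the basic invariant, remove parts 1, 2 and 4, and replace part 3 by a stronger lemma with a shorter proof. The theorem then follows by counting price changes. The resulting bound is smaller by a factor of order $n$, and we show that it is tight up to a constant.

Two ideas are borrowed. Using the displaced buyer together with the "unmatched first" rule comes from part 3 of [1]. We observe that this works for every displacement, however many bids and offers intervene. Also, the forward/reverse auction algorithm of Bertsekas, Castañon and Tsaknakis [6] ensures termination by *requiring* the matching to grow before the bidding side changes. Our lemma shows that displacements in the double oral auction obey this rule automatically.

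Section 2 states the theorem and Section 3 contains its whole proof. Sections 4 and 5 are complements.

## 2. The mechanism and the theorem

There are $n$ agents: unit-demand buyers and unit-supply sellers of identical items, with valuations in $[0,1]$. Any buyer may trade with any seller. Let $m\ge1$ be the size of the smaller side.

Fix $0<\varepsilon\le1$ and **measure money in units of $\varepsilon$**. Prices are then integers in $\{0,\dots,K\}$, where $K=\lfloor1/\varepsilon\rfloor$. As in [1], each valuation is identified with the closest price that its owner may submit.

A *state* consists of a matching and a price for each agent. A buyer's price is a *bid* and is at most his valuation. A seller's price is an *offer* and is at least her valuation. In a *valid starting state*, partners have equal prices and no bid exceeds any offer.

In each *step* of the mechanism [1, Mechanism 1], an arbitrary active unmatched agent moves. A buyer moves as follows.

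* **Bid.** He keeps or raises his bid. By the *increment rule*, a raised bid is at most the lowest offer plus 1, and at most the offer of every unmatched seller. Call the resulting bid $b$.
* **Match.** A seller is *interested* if she is unmatched and offers at most $b$, or is matched and offers at most $b-1$. If any seller is interested, the buyer matches with one, choosing an unmatched one if possible (*unmatched first*). Her offer becomes $b$. Her former partner, if any, becomes unmatched and keeps his bid.

A seller's move is the mirror image: exchange the two sides and replace each price $x$ by $K-x$.

A step must change the mover's price or form a match. An unmatched agent becomes inactive when his price equals his valuation and nobody is interested in him. He stays inactive until someone matches with him. The run ends when no unmatched agent is active.

A state is *$\varepsilon$-stable* if every unmatched agent's price equals his valuation and

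> **(I)** partners have equal prices, and no bid exceeds any offer by more than 1.

Such a state is a Walrasian equilibrium up to one unit. Indeed, let $p$ be the lowest offer. Then matched buyers and unmatched sellers have valuations at least $p$, while unmatched buyers and matched sellers have valuations at most $p+1$.

**Theorem 1.** *From any valid starting state, every run ends in an $\varepsilon$-stable state after at most*
$$(m+1)nK+m\;\le\;\frac{n(n+3)}{2\varepsilon}\;\le\;\frac{n^3}{\varepsilon}$$
*steps.*

The two displayed inequalities follow from $1\le m\le n/2$ and $1\le K\le1/\varepsilon$.

## 3. The proof

Property (I) holds at the start. A buyer's step preserves it, because a raised bid obeys the increment rule, no offer falls, and new partners get equal prices. A seller's step is symmetric. When a run ends, every unmatched agent is inactive and so is at his valuation. Hence the final state is $\varepsilon$-stable, and it remains to count the steps.

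Call a step a *quote* if the mover stays unmatched, a *pairing* if he matches with an unmatched agent, and an *eviction* if he takes someone else's partner.

**Lemma.** *After an eviction by a buyer, the next change to the matching is not an eviction by a seller. The same holds with the sides exchanged.*

*Proof.* Suppose buyer $B$ is evicted from a pair whose price was $p$. Just after this step all bids are at most $p+1$: unchanged bids by (I), and a raised bid by the increment rule. Until the matching next changes there are only quotes. So all matched buyers still bid at most $p+1$, while $B$ is still unmatched and bids at least $p$. To interest a matched buyer, a seller must offer at most $p$. But then $B$ is interested too, and "unmatched first" forbids an eviction. ∎

*Proof of Theorem 1.* A pairing enlarges the matching and the other steps preserve its size. So there are at most $m$ pairings, and they cut the remaining steps into at most $m+1$ *phases*.

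By the Lemma, all evictions in a given phase are made by one side, say the buyers. The set of matched sellers is then fixed throughout the phase, and

* bids can only rise;
* offers of matched sellers can only rise;
* offers of unmatched sellers can only fall.

Thus each of the $n$ prices changes at most $K$ times in the phase. Every step of the phase changes a price: a quote changes the mover's, and an eviction changes his new partner's. So a phase has at most $nK$ steps, and the run has at most $(m+1)nK+m$. ∎

**Remark (starting prices off the grid).** The Lemma does not use integrality. If starting prices need not be multiples of $\varepsilon$, count changes in the floor of each rising price and the ceiling of each falling price. This gives the bound $(m+1)nK+m$ with $K=\lceil1/\varepsilon\rceil\le2/\varepsilon$, which is still at most $n^3/\varepsilon$ for $n\ge3$. For $n=2$, a pairing ends the run, so there are at most $2K+1\le5/\varepsilon$ steps.

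## 4. The quadratic bound is tight

Prices can cross almost their whole range in each phase, reversing direction after every pairing.

**Proposition 2.** *Let $\varepsilon=1/K$ with $K\ge3$. Take $m$ buyers of valuation $K$ and $m$ sellers of valuation $0$. Start with nobody matched, all bids $0$ and all offers $K$. Some run has*
$$2m+(K-2)\binom m2$$
*steps. Hence the worst-case length of a run is $\Theta(n^2/\varepsilon)$.*

*Proof.* Let $L_k$ be a state with $k$ pairs at price $1$, in which unmatched buyers bid $0$ and unmatched sellers offer $K$. Let $H_k$ be its mirror image, with the pairs at price $K-1$. We reach $L_1$ in two steps: a buyer bids $1$, and a seller offers $1$ and pairs with him.

From $L_k$ with $k<m$, let an unmatched buyer move, and after that always the buyer just evicted. While the lowest offer $s$ is at most $K-2$, the mover raises his bid to $s+1$ and takes a seller who offers $s$. This is legal, because his old bid is at most $s$ and all unmatched sellers offer $K>s+1$.

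After $k(K-2)$ evictions, all pairs have price $K-1$. The last evicted buyer now raises his bid from $K-2$ to $K-1$, which interests nobody. An unmatched seller then offers $K-1$ and pairs with him.

So $L_k$ leads to $H_{k+1}$ in $k(K-2)+2$ steps. By symmetry, $H_k$ leads to $L_{k+1}$ in the same number of steps. Sum over $k=1,\dots,m-1$ and add the first two steps. ∎

## 5. Restricted trading

If only adjacent agents in a bipartite graph may trade, the mechanism can cycle. For this setting, [1, Mechanism 2] makes the following changes:

* Interest, the increment rule, and the conditions on starting and stable states refer only to adjacent agents.
* The mover is a uniformly random active agent.
* The mover either changes his price by one unit or matches with an interested agent, but not both.

The second result of [1], Theorem 4.8, is convergence in $O(n^3\varepsilon^{-2}\log n)$ steps with probability $1-O(1/n)$. For completeness we give a trimmed version of that proof. The random walk is theirs. Their separate treatment of "active pairs" is unnecessary, and so is the logarithm.

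We use the gambler's ruin formula [7, §XIV.3]. Consider a walk from $0$ with independent $\pm1$ steps of mean $\tanh\theta$. Its expected time to reach $\pm M$ is $M\tanh(M\theta)/\tanh\theta$, with limiting values $M^2$ at $\theta=0$ and $M$ at $\theta=\pm\infty$. This is at most $M^2$, since $\tanh$ is concave on $[0,\infty)$.

**Proposition 3.** *On any bipartite graph and from any valid starting state, this mechanism ends in an $\varepsilon$-stable state within $8n(nK+1)^2$ steps, with probability at least $1-e^{-n/2}$.*

*Proof.* As in Section 3, (I) always holds along edges, and a final state is $\varepsilon$-stable. Neither side's number of active agents ever rises: an eviction replaces the mover by at most one active agent of the same side. A pairing lowers the total. Any other step changes the sum of all prices by $+1$ if a buyer moves and by $-1$ if a seller moves; for evictions this follows from (I).

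Thus, until the number of active agents falls, the sum of prices follows a $\pm1$ walk of fixed bias. The sum stays in $[0,nK]$, so it cannot move a distance $M=nK+1$.

Cut time into blocks of $2M^2$ steps. Call a block successful if the number of active agents falls during it or is already zero. By Markov's inequality, each block succeeds with probability at least $1/2$, conditional on the past. After $n$ successes the run has ended. The number of successes in $4n$ blocks stochastically dominates $\mathrm{Bin}(4n,1/2)$, which by Hoeffding's inequality is below $n$ with probability at most $e^{-n/2}$. ∎
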